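# A one-page proof of Liu's linearity theorem for long-edge graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that the logarithmic count $\Phi_\beta(G)$ of extended orderings of a long-edge graph $G$ is an affine-linear function of $\beta$ on the region $\beta\ge\bar\lambda(G)$. We prove this, on the same region, from one bijection and an induction on the number of edges. The bijection replaces a marked edge by an unweighted one. The proof uses no outside result and gives a recursion for the linear function.

## 1. The theorem

### Definitions

Fix $\ell\ge1$ (the number $M+1$ in [Liu]). Let $\mathbb N=\{0,1,2,\dots\}$ and let $e_1,\dots,e_\ell$ be the standard basis of $\mathbb Z^\ell$. Vectors are compared coordinatewise.

An *edge type* $a$ consists of endpoints $u<v$ in $\{0,\dots,\ell\}$ and a positive integer weight $r$, with $r(v-u)\ge2$. Put

$$
I_a=\{u+1,\dots,v\},\qquad
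\lambda(a)=r\sum_{j\in I_a}e_j,\qquad
\bar\lambda(a)=\begin{cases}\lambda(a)-e_j&\text{if } I_a=\{j\},\\ \lambda(a)&\text{otherwise.}\end{cases}
$$

It is immediate that

$$
\bar\lambda(a)\ge0,\qquad\text{and}\qquad \bar\lambda(a)\ge\lambda(a)-e_j\ \text{ for every } j\in I_a. \tag{1}
$$

A *long-edge graph* $G$ is a finite multiset of edge types. We write $+$ for the sum of multisets, $\subseteq$ for their inclusion, and $m_a(G)$ for the multiplicity of $a$ in $G$. The vectors $\lambda(G)$ and $\bar\lambda(G)$ are the sums of $\lambda(a)$ and $\bar\lambda(a)$ over the edges of $G$.

Let $\beta\in\mathbb Z^\ell$ with $\beta\ge\lambda(G)$. For each $j$, add to $G$ exactly $\beta_j-\lambda_j(G)$ unweighted edges from $j-1$ to $j$. A *$\beta$-extended ordering* is a total order on the vertices and edges of the resulting graph in which the vertices increase and each edge lies between its endpoints. Edges of the same type are indistinguishable, and so are parallel unweighted edges.

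Write each unweighted edge as a *blank*, and let $w_j$ be the word read between the vertices $j-1$ and $j$. Then a $\beta$-extended ordering of $G$, or *$\beta$-ordering* for short, is a tuple of words $(w_1,\dots,w_\ell)$ such that

- the non-blank letters of all the words together form the multiset $G$;
- a letter $a$ occurs in $w_j$ only if $j\in I_a$;
- $w_j$ contains exactly $\beta_j-\lambda_j(G)$ blanks.

For any $\beta\in\mathbb Z^\ell$, let $P_\beta(G)$ be the number of such tuples. It is $0$ unless $\beta\ge\lambda(G)$. For $\beta\in\mathbb N^\ell$ define

$$
\Phi_\beta(G)=\sum_{i\ge1}\frac{(-1)^{i+1}}{i}\sum_{G_1+\dots+G_i=G}P_\beta(G_1)\cdots P_\beta(G_i), \tag{2}
$$

where the inner sum is over ordered tuples of nonempty graphs. In particular $\Phi_\beta(\emptyset)=0$.

**Theorem 1** ([Liu, Theorems 1.4 and 2.12]). *For every long-edge graph $G$ there is an affine function $\varphi_G(\beta)=c_0+c_1\beta_1+\dots+c_\ell\beta_\ell$ such that $\Phi_\beta(G)=\varphi_G(\beta)$ for all integer vectors $\beta\ge\bar\lambda(G)$.*

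### Previous work

Building on the floor diagrams of Brugallé and Mikhalkin [BM], Fomin and Mikhalkin [FM] expressed the Severi degrees $N^{d,\delta}$ through such ordering counts. Theorem 1 is the combinatorial reason that each coefficient of $\log\sum_\delta N^{d,\delta}t^\delta$ is quadratic in $d$ for large $d$. I know of two proofs in the literature.

- **Block, Colley and Kennedy** [BCK, Theorem 3.7] conjectured and proved the case $\beta=(k,k+1,\dots)$ with $k$ sufficiently large. They encode orderings as injections and expand over set partitions. They then prove a cancellation lemma for an auxiliary graph by deletion–contraction, run a second induction for non-injective maps, and finish with a growth estimate.

- **Liu** [Liu, §§5–8] proved the full theorem. She writes $P_\beta(G)$ as a polynomial by summing over contingency tables, and shows that this formula persists down to $\bar\lambda(G)$. A reciprocity law converts the problem into one about a second family of objects, the $(\tau,\mathbf n)$-words. These are factored uniquely into irreducibles by means of a height function and an algorithm. A density argument transfers the result back.

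Later papers, such as [LO], [GK] and [DN], build on these results.

An expert might also start from the formula $P_\beta(G)=[x^G]\prod_j\bigl(1-\sum_{a:\,j\in I_a}x_a\bigr)^{\lambda_j(G)-\beta_j-1}$, valid for $\beta\ge\lambda(G)$, and apply Good's multivariate Lagrange inversion [Go]. That route moves the difficulty into Good's theorem. It also needs a separate argument to get from $\lambda(G)$ down to $\bar\lambda(G)$.

### What is new

The theorem is Liu's, and the contribution here is the proof in §2. It works directly with the numbers $P_\beta(G)$. It needs no closed formula for them, no prior knowledge that they are polynomial, and no reciprocity, factorization, cancellation lemma or inversion theorem. The threshold $\bar\lambda(G)$ comes from the inequalities (1) alone.

Section 3 is not needed for Theorem 1. It shows that the same proof covers Liu's $\tau$-graphs and the refined counts of [BCK], and that it computes $\varphi_G$. It also recovers Liu's product formula, with explicit equations for the factors that depend on $\beta$.

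Marking an object and taking a logarithmic derivative are standard devices. Equation (5) below is analogous to the familiar expression for the density of a hard-core lattice gas as a ratio of partition functions; see [SS].

## 2. The proof

Fix any finite set $A$ of edge types and consider graphs whose edges have types in $A$. Take variables $x_a$ for $a\in A$, put $x^H=\prod_a x_a^{m_a(H)}$, and form the formal power series

$$
Z_\beta=\sum_H P_\beta(H)\,x^H .
$$

For $\beta\ge0$ its constant term is $1$, and (2) says exactly that

$$
L_\beta:=\log Z_\beta=\sum_H\Phi_\beta(H)\,x^H .
$$

Let $\partial_a=\partial/\partial x_a$, and let $D_j$ be the derivation $\sum_{b\in A}\lambda_j(b)\,x_b\,\partial_b$. Thus $D_jx^H=\lambda_j(H)\,x^H$.

**Lemma 2.** *Let $a\in A$ and $\beta\in\mathbb Z^\ell$. For $j\in I_a$ put $\gamma(j)=\beta-\lambda(a)+e_j$. Then*

$$
\partial_aZ_\beta=\sum_{j\in I_a}\bigl(\beta_j-\lambda_j(a)+1-D_j\bigr)\,Z_{\gamma(j)}. \tag{3}
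$$

*Proof.* Comparing coefficients of $x^H$, we must show that

$$
m_a(H+a)\,P_\beta(H+a)=\sum_{j\in I_a}\bigl(\gamma(j)_j-\lambda_j(H)\bigr)\,P_{\gamma(j)}(H).
$$

The left side counts $\beta$-orderings of $H+a$ with one letter $a$ marked. The $j$th term on the right counts $\gamma(j)$-orderings of $H$ with one blank of $w_j$ marked.

Given an object counted on the left, let $w_j$ be the word containing the marked letter, so that $j\in I_a$. Replace that letter by a marked blank. The vector of numbers of blanks becomes

$$
\beta-\lambda(H+a)+e_j=\gamma(j)-\lambda(H),
$$

so the result is an object counted by the $j$th term. Replacing the marked blank by a marked $a$ is the inverse map. ∎

*Proof of Theorem 1.* We use induction on the number of edges, starting from $\varphi_\emptyset=0$. Write $G=K+a$, let $\beta\ge\bar\lambda(G)$, and define $\gamma(j)$ as in the lemma. By (1), both $\beta$ and $\gamma(j)$ are at least $\beta-\bar\lambda(a)\ge\bar\lambda(K)$. Since $\bar\lambda$ is additive and nonnegative,

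$$
\beta,\ \gamma(j)\ \ge\ \bar\lambda(H)\ \ge\ 0\qquad\text{for all } H\subseteq K\text{ and } j\in I_a. \tag{4}
$$

In particular $L_\beta$ and $L_{\gamma(j)}$ are defined. Divide (3) by $Z_\beta$ and use $D_jZ_{\gamma(j)}=Z_{\gamma(j)}\,D_jL_{\gamma(j)}$:

$$
\partial_aL_\beta=\sum_{j\in I_a}\exp\bigl(L_{\gamma(j)}-L_\beta\bigr)\cdot\bigl(\beta_j-\lambda_j(a)+1-D_jL_{\gamma(j)}\bigr). \tag{5}
$$

Take the coefficient of $x^K$. On the left it is $m_a(G)\,\Phi_\beta(G)$. On the right it involves only the coefficients of $x^H$ in $L_\beta$ and $L_{\gamma(j)}$ with $H\subseteq K$. By (4) and the induction hypothesis, these are $\varphi_H(\beta)$ and $\varphi_H(\gamma(j))$.

Now $\varphi_H$ is affine and $\gamma(j)-\beta$ is a fixed vector, so $\varphi_H(\gamma(j))-\varphi_H(\beta)$ does not depend on $\beta$. Hence, in each summand of (5), the relevant coefficients of the first factor are constants. Those of the second factor are affine in $\beta$.

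It follows that $m_a(G)\,\Phi_\beta(G)$ is affine in $\beta$ on the region $\beta\ge\bar\lambda(G)$. Since $m_a(G)\ge1$, the theorem follows. ∎

## 3. Complements

### 3.1 $\tau$-graphs and distributions

The proof used only the description of orderings by words, the additivity of $\lambda$ and $\bar\lambda$, and (1). It therefore proves the following statement word for word.

**Theorem 3.** *Let $A$ be a finite set of letters. For each $a\in A$ choose a subset $I_a\subseteq\{1,\dots,\ell\}$ and a vector $\lambda(a)\in\mathbb N^\ell$ with $\lambda_j(a)\ge1$ for all $j\in I_a$. Define $\bar\lambda$, $P_\beta$ and $\Phi_\beta$ for finite multisets $G$ of letters as in §1. Then $\Phi_\beta(G)$ agrees with an affine function $\varphi_G(\beta)$ for all integer vectors $\beta\ge\bar\lambda(G)$.*

Taking $I_a$ arbitrary and $\lambda(a)=r_a\sum_{j\in I_a}e_j$ with $r_a\ge1$ gives Liu's theorem for $\tau$-graphs [Liu, Theorem 5.9].

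Block, Colley and Kennedy refine the count by a *distribution*, which prescribes for each edge the word $w_j$ that contains it. To cover this case, let a letter be an edge type together with its prescribed index $j$. Keep $\lambda(a)$ unchanged and set $I_a=\{j\}$. Theorem 3 then gives linearity of the refined logarithmic count in all the $\beta_j$, provided that

$$
\beta_j\ge\lambda_j(G)-\#\{\text{edges assigned to } w_j\}\quad\text{for all } j.
$$

Up to a constant normalizing factor, the case $\beta=(k,k+1,\dots,k+\ell-1)$ with $k$ large is [BCK, Theorem 3.7].

### 3.2 Computing the linear function

The coefficient of $x^K$ in (5) is a recursion for $\varphi_G$, including its constant term. For example, let $\ell=2$ and $\sigma=\beta_1+\beta_2$. Let $a$ be the edge from $0$ to $1$ of weight $2$, and $b$ the edge from $0$ to $2$ of weight $1$.

Taking $K=\emptyset$ gives $\varphi_a=\beta_1-1$ and $\varphi_b=\sigma$. Removing one $b$ from $b+b$ gives

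$$
2\varphi_{b+b}=\sum_{j=1}^2\bigl(-\beta_j-(\sigma-1)\bigr)=2-3\sigma .
$$

These values agree with [Liu, Table 1]. Removing $a$ from $a+b+b$ and writing $y=x_b$ gives

$$
\varphi_{a+b+b}=[y^2]\,(1-y+2y^2)\bigl((\beta_1-1)-(\sigma-1)y+(3\sigma-5)y^2\bigr)=6\beta_1+4\beta_2-8 .
$$

At $\beta=(k,k+1)$ this is $10k-4$. Multiplying by the product of the squared weights, which is $4$, gives the value $40k-16$ of [BCK, Example 3.6].

### 3.3 Polynomiality and the product formula

Liu deduces linearity from the polynomiality of $P_\beta(G)$ and a product formula. Here both are consequences of linearity. In the setting of Theorem 3, define for all $\beta\in\mathbb Z^\ell$

$$
\widetilde Z_\beta=\exp\Bigl(\sum_H\varphi_H(\beta)\,x^H\Bigr)=\sum_Gp_G(\beta)\,x^G .
$$

**Corollary 4.**

1. *Each $p_G$ is a polynomial, and $P_\beta(G)=p_G(\beta)$ for $\beta\ge\bar\lambda(G)$.*
2. *For all $\beta\in\mathbb Z^\ell$ we have $\widetilde Z_\beta=\widetilde Z_0\,Y_1^{-\beta_1}\cdots Y_\ell^{-\beta_\ell}$, where $Y_1,\dots,Y_\ell$ are the unique power series satisfying*

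$$
Y_j=1-\sum_{a:\ j\in I_a}x_a\prod_{k=1}^\ell Y_k^{\lambda_k(a)}\qquad(1\le j\le\ell). \tag{6}
$$

*Proof.* The coefficient $p_G(\beta)$ is a polynomial in the $\varphi_H(\beta)$ with $H\subseteq G$. Since $Z_\beta=\exp L_\beta$, the number $P_\beta(G)$ is the same polynomial in the $\Phi_\beta(H)$. These arguments agree when $\beta\ge\bar\lambda(G)$, because $\bar\lambda(G)\ge\bar\lambda(H)$. This proves part 1.

Since each $\varphi_H$ is affine, $\log\widetilde Z_\beta=C_0+\sum_j\beta_jC_j$ for fixed power series $C_j$ without constant term. The product formula therefore holds with $Y_j=\exp(-C_j)$.

To prove (6), fix $G$ and $j$, and let $\beta\ge\lambda(G)+e_j$. In every $\beta$-ordering of $G$ the word $w_j$ is then nonempty. Deleting its last letter, which is either a blank or some $a$ with $j\in I_a$, gives

$$
P_\beta(G)=P_{\beta-e_j}(G)+\sum_{a:\ j\in I_a,\ m_a(G)\ge1}P_{\beta-\lambda(a)}(G-a).
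$$

By part 1, each term equals the corresponding polynomial. A polynomial identity that holds on a translate of $\mathbb N^\ell$ holds everywhere. Hence, for all $\beta$,

$$
\widetilde Z_\beta=\widetilde Z_{\beta-e_j}+\sum_{a:\ j\in I_a}x_a\,\widetilde Z_{\beta-\lambda(a)} .
$$

Dividing by $\widetilde Z_\beta$ gives (6). The solution is unique because (6) determines the terms of each degree from those of lower degree. ∎

For $\tau$-graphs, part 2 gives [Liu, Theorem 5.12], with $F_\tau^{(j)}(-x)=Y_j$ and $H_\tau(-x)=\widetilde Z_0\,Y_1\cdots Y_\ell$. The case $\ell=1$ is classical and corresponds to the Raney–Mohanty and Gould–Mohanty identities; see [Gu].

## References

Statement numbers in [Liu] and [BCK] refer to the arXiv versions.

[BCK] F. Block, S. J. Colley and G. Kennedy, *Computing Severi degrees with long-edge graphs*, Bull. Braz. Math. Soc. 45 (2014), 625–647. arXiv:1303.5308.

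[BM] E. Brugallé and G. Mikhalkin, *Enumeration of curves via floor diagrams*, C. R. Math. Acad. Sci. Paris 345 (2007), 329–334.

[DN] Y. Ding and D. Ni, *Universal polynomials for Gromov–Witten invariants on toric surfaces*, arXiv:2610.35122.

[FM] S. Fomin and G. Mikhalkin, *Labeled floor diagrams for plane curves*, J. Eur. Math. Soc. 12 (2010), 1453–1496. arXiv:0906.3828.

[GK] L. Göttsche and B. Kikwai, *Refined node polynomials via long edge graphs*, arXiv:1511.02726.

[Go] I. J. Good, *Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes*, Proc. Cambridge Philos. Soc. 56 (1960), 367–380.

[Gu] V. J. W. Guo, *Bijective proofs of Gould–Mohanty's and Raney–Mohanty's identities*, arXiv:1005.4258.

[Liu] F. Liu, *A combinatorial analysis of Severi degrees*, Adv. Math. 298 (2016), 1–50. arXiv:1304.1256.

[LO] F. Liu and B. Osserman, *Severi degrees on toric surfaces*, J. Reine Angew. Math. 739 (2018), 121–158. arXiv:1401.7023.

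[SS] A. D. Scott and A. D. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys. 118 (2005), 1151–1261.
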